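\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{conjecture}{\bf Conjecture}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}

\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\title{Concavity of entropy power under thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu and Johnson (2009) showed that
$H(T_\alpha X+T_{1-\alpha}Y)\geq \alpha H(X)+(1-\alpha)H(Y)$
for independent ultra-log-concave $X$ and $Y$, where $T_\alpha$ denotes
thinning. We improve this in three ways. First, for every
ultra-log-concave random vector, with independent coordinates or not,
$$\exp H(T_{\alpha_1}X_1+\cdots+T_{\alpha_n}X_n)$$
is jointly concave on $[0,1]^n$. This also strengthens the monotonicity
theorem of Johnson and Yu (2010) and the Shepp--Olkin theorem of Hillion
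and Johnson (2017). Second, the original inequality holds under a weaker
Laplace transform condition, with a remainder that is exact for all
Poisson variables. Third, for arbitrary independent $X$ and $Y$ on
$\Z_+$ and $\alpha+\beta\leq 1$,
$$e^{2H(T_\alpha X+T_\beta Y)}\geq \alpha^2e^{2H(X)}+\beta^2e^{2H(Y)}.$$
This bound is sharp, and it determines exactly how far the original
inequality can fail when no hypothesis is made.
\end{abstract}

\section{Introduction}
We study the entropy of a sum of counts when each count is thinned, that
is, when each of its units is kept or discarded at random.

\begin{definition}[R\'enyi, \cite{R}]
Let $X$ take values in $\Z_+=\{0,1,\ldots\}$ and let $0\leq\alpha\leq1$.
Then $T_\alpha X=B_1+\cdots+B_X$, where the $B_i$ are Bernoulli$(\alpha)$
variables, independent of one another and of $X$.
\end{definition}

Different thinnings always use independent Bernoulli variables. For a
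random vector $(X_1,\ldots,X_n)$ and $\alpha\in[0,1]^n$ we put
$$S_\alpha=T_{\alpha_1}X_1+\cdots+T_{\alpha_n}X_n.$$
Logarithms are natural, $H$ is the discrete entropy and $h(\cdot)$ the
differential entropy. We write $\Pi_\lambda$ for a Poisson variable of
mean $\lambda$, and $\EE(\lambda)=H(\Pi_\lambda)$. A variable with
probability mass function (pmf) $f$ is {\it ultra-log-concave} (ULC) if
the sequence $k!f_k$ is log-concave with no internal zeros.

Our starting point is the following discrete counterpart of the linear
form of Shannon's entropy power inequality.

\begin{theorem}[Yu and Johnson, \cite{YJ}]
\label{thmYJ}
For independent ULC $X$ and $Y$, and $\alpha,\beta\geq0$ with
$\alpha+\beta\leq1$,
\begin{equation}
\label{teci}
H(T_\alpha X+T_\beta Y)\geq\alpha H(X)+\beta H(Y).
\end{equation}
\end{theorem}

Johnson and Yu \cite{JY} extended (\ref{teci}) to a leave-one-out
inequality for $n$ independent ULC variables. They also disproved the
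conjecture of \cite{YJ} that $H$ may be replaced in (\ref{teci}) by
$\EE^{-1}(H)$. Hillion and Johnson \cite{HJ} proved the conjecture of
Shepp and Olkin \cite{SO} that the entropy of a Bernoulli sum is jointly
concave in the parameters; this is the concavity of $H(S_\alpha)$ when
every $X_i\equiv1$. Recently Wang \cite{W1} extended that theorem to
R\'enyi and Tsallis entropies of order below one, and asked about other
ULC families.

Our main result allows dependence, through the strongly log-concave
generating functions of Gurvits \cite{G}.

\begin{definition}
\label{defulc}
A random vector $X$ on $\Z_+^n$ is ULC if
$\Phi(x)=E\prod_i x_i^{X_i}$ is entire and each partial derivative of
$\Phi$, of any order including zero, either vanishes identically or is
log-concave on $(0,\infty)^n$.
\end{definition}

Vectors of independent ULC variables are ULC (Section II). So are
strongly Rayleigh vectors and the indicator vector of a uniformly random
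basis of a matroid \cite{G,AOV}. Chen and Wang \cite{CW} give many more
examples.

\begin{theorem}
\label{thmmain}
If $X$ is a ULC random vector, then $\alpha\mapsto e^{H(S_\alpha)}$ is
concave on $[0,1]^n$. In particular, so is $\alpha\mapsto H(S_\alpha)$.
\end{theorem}

As far as we know, the concavity of $H(S_\alpha)$ is new even for
independent ULC variables, and that of $e^{H(S_\alpha)}$ is new even for
Bernoulli sums. Theorem \ref{thmmain} contains entropy power forms of the
three Shannon entropy results above.

\begin{corollary}
\label{coro}
\begin{enumerate}
\item If $(X,Y)$ is ULC, $\alpha,\beta\geq0$ and $\alpha+\beta\leq1$, then
\begin{equation}
\label{epi1}
e^{H(T_\alpha X+T_\beta Y)}\geq
\alpha e^{H(X)}+\beta e^{H(Y)}+1-\alpha-\beta.
\end{equation}
\item If $X$ is ULC, $\alpha\in(0,1)^n$ and $\sum_i\alpha_i=1$, then
$$(n-1)e^{H(S_\alpha)}\geq\sum_{l}(1-\alpha_l)\,e^{H(S^{(l)})},$$
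where $S^{(l)}=\sum_{i\neq l}T_{\alpha_i/(1-\alpha_l)}X_i$.
\item The exponential of the entropy of a sum of independent Bernoulli
variables is jointly concave in their parameters.
\end{enumerate}
\end{corollary}

Parts (1) and (2) are Jensen's inequality for the evident convex
combinations in $[0,1]^n$, and Part (3) is the case $X_i\equiv1$. Taking
logarithms recovers Theorem \ref{thmYJ}, \cite[Theorem 3.2]{JY} and the
theorem of \cite{HJ}, respectively. An inequality of the shape
(\ref{epi1}) is known for a different addition rule, which comes from
the optical beamsplitter \cite{GSG}.

We next weaken the hypothesis of Theorem \ref{thmYJ}.

\begin{theorem}
\label{thmlap}
Let $X_1,\ldots,X_n$ be independent, with finite means $\lambda_i$, and
suppose that
\begin{equation}
\label{lap}
E(1-u)^{X_i}\leq e^{-\lambda_iu},\quad 0\leq u\leq1.
\end{equation}
Then for every $\alpha\in[0,1]^n$,
$$H(S_\alpha)\geq\sum_i\alpha_iH(X_i)
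+\EE\Big(\sum_i\alpha_i\lambda_i\Big)-\sum_i\alpha_i\EE(\lambda_i).$$
\end{theorem}

Equality holds for Poisson variables of any means, so no larger
remainder depending only on $\alpha$ and the means is possible. Since
$\EE$ is concave and $\EE(0)=0$, the remainder is nonnegative when
$\sum_i\alpha_i\leq1$. ULC variables satisfy (\ref{lap}), because
$\log\Phi$ lies below its tangent at $1$. So does the uniform
distribution on $\{1,3\}$, which is not even unimodal.

Some hypothesis is needed for (\ref{teci}). If $X$ and $Y$ have the same
nondegenerate geometric law, then $T_{1/2}X+T_{1/2}Y$ has the same mean
but is not geometric, so its entropy is smaller. Our last theorem says
what is true in general.

\begin{theorem}
\label{thmall}
Let $X$ and $Y$ be any independent random variables on $\Z_+$, and let
$\alpha,\beta>0$ with $\alpha+\beta\leq1$. Then
\begin{equation}
\label{epi2}
e^{2H(T_\alpha X+T_\beta Y)}\geq\alpha^2e^{2H(X)}+\beta^2e^{2H(Y)}.
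\end{equation}
In particular, when $\alpha+\beta=1$,
\begin{multline}
\label{defect}
H(T_\alpha X+T_\beta Y)\geq\alpha H(X)+\beta H(Y)\\
+\tfrac12(\alpha\log\alpha+\beta\log\beta).
\end{multline}
For each such $\alpha,\beta$, the ratio of the two sides of (\ref{epi2})
can be arbitrarily close to one, and the constant in (\ref{defect}) is
best possible.
\end{theorem}

Inequality (\ref{epi2}) is Shannon's inequality for $\alpha X+\beta Y$
with scaling replaced by thinning. It has no error term, in contrast to
the bounds for unthinned integer sums in \cite{HAT,W2}.

Section II gives the properties of ULC vectors that we need. Sections
III, IV and V prove Theorems \ref{thmmain}, \ref{thmlap} and
\ref{thmall}. Section VI describes what remains open.

\section{Preliminary observations}
Let $X$ be a ULC variable with pmf $f$. For $x>0$, the sequence
$\Phi^{(j)}(x)=\sum_i(i+j)!f_{i+j}\,x^i/i!$, $j\geq0$, is part of a
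convolution of two log-concave sequences. Hence
$\Phi^{(j)}\Phi^{(j+2)}\leq(\Phi^{(j+1)})^2$, and $X$ satisfies
Definition \ref{defulc}. Taking products, so does every vector of
independent ULC variables.

Let $\mathcal S$ be the class of entire functions with nonnegative
Taylor coefficients whose derivatives have the property in Definition
\ref{defulc}. Write $\partial_a=\sum_ia_i\partial_i$ for a vector $a$.
The next lemma is in \cite{CW} for downward closed supports. We give a
direct proof, adapting an argument of \cite{ALOV}.

\begin{lemma}
\label{lemdir}
If $\Phi\in\mathcal S$ and $a\in[0,\infty)^n$, then
$\partial_a\Phi\in\mathcal S$.
\end{lemma}
\begin{IEEEproof}
Fix $x\in(0,\infty)^n$, let $\partial_0$ be the identity, and put
$A(Q)=(\partial_i\partial_jQ(x))_{0\leq i,j\leq n}$. If $Q(x)>0$, the
Schur complement of the corner entry is $Q\nabla^2\log Q$. So
$\nabla^2\log Q(x)$ is negative semidefinite exactly when $A(Q)$ has
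only one positive eigenvalue.

Suppose a symmetric matrix $A$ has at most one positive eigenvalue,
$u^TAu\geq0$ and $w=Au\neq0$. Then $A$ is negative semidefinite on
$w^\perp$. Otherwise, take $y\perp w$ with $y^TAy>0$ and let
$u'=u+\epsilon w$. Since $y^TAu'=O(\epsilon)$ and
$u'^TAu'\geq2\epsilon|w|^2+O(\epsilon^2)$, the matrix $A$ would be
positive definite on a plane for small $\epsilon>0$.

Take $a_0>0$ and $D_m=\sum_{i=0}^ma_i\partial_i$. We show by induction
that $D_m$ preserves $\mathcal S$; this is clear for $m=0$. As $D_m$
commutes with derivatives, it suffices to show that $D_mQ$ is
log-concave for nonzero $Q\in\mathcal S$. We may assume
$\partial_mQ\not\equiv0$. With $e_m$ the $m$th coordinate vector,
$$A(D_{m-1}Q)\,e_m=A(\partial_mQ)\,(a_0,\ldots,a_{m-1},0,\ldots,0)^T.$$
Call this vector $w$; then $w_0\geq a_0\partial_mQ(x)>0$. Both matrices
have nonnegative entries and one positive eigenvalue, so both are
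negative semidefinite on $w^\perp$. So is
$A(D_mQ)=A(D_{m-1}Q)+a_mA(\partial_mQ)$, which completes the induction.
Finally let $a_0\downarrow0$.
\end{IEEEproof}

Now let $X$ be a ULC vector. Fix $\alpha\in(0,1)^n$ and a direction
$v\in\mathbf R^n$, and define
$$f_k=\frac{\partial_\alpha^k\Phi}{k!},\qquad
g_k=\frac{\partial_\alpha^k\partial_v\Phi}{k!},\qquad
h_k=\frac{\partial_\alpha^k\partial_v^2\Phi}{k!},$$
all evaluated at $\mathbf1-\alpha$, and zero for $k<0$. Since
$Ex^{S_\alpha}=\Phi(\mathbf1+(x-1)\alpha)$, the sequence $f$ is the pmf
of $S_\alpha$. Its support is a set $\{0,\ldots,\nu\}$, $\nu\leq\infty$,
which does not depend on $\alpha$. Differentiating the generating
function along $\alpha+tv$ gives
\begin{equation}
\label{transport}
f_k'=g_{k-1}-g_k,\qquad f_k''=h_{k-2}-2h_{k-1}+h_k.
\end{equation}
For Bernoulli sums, (\ref{transport}) and the following inequality are
due to Hillion and Johnson \cite{HJ}, who derive the latter from cubic
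inequalities special to that case.

\begin{lemma}
\label{lemkey}
The pmf $f$ is ULC, and for $0\leq k\leq\nu-2$,
$$h_k(f_{k+1}^2-f_kf_{k+2})\leq
2g_kg_{k+1}f_{k+1}-g_k^2f_{k+2}-g_{k+1}^2f_k.$$
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lemdir}, $Q=\partial_\alpha^k\Phi/k!$ satisfies
$Q\,\partial_w^2Q\leq(\partial_wQ)^2$ at $\mathbf1-\alpha$ for every
direction $w$. The choice $w=\alpha$ gives
$(k+2)f_kf_{k+2}\leq(k+1)f_{k+1}^2$. The choice $w=v-b\alpha/(k+1)$ gives
$$f_k\Big(h_k-2bg_{k+1}+\frac{k+2}{k+1}\,b^2f_{k+2}\Big)
\leq(g_k-bf_{k+1})^2$$
for all real $b$. Replace $(k+2)/(k+1)$ by $1$. The resulting quadratic
in $b$ has nonpositive discriminant, which is the claim.
\end{IEEEproof}

We also record some bounds. If $|v_i|\leq C\alpha_i$ for all $i$, then
$|g_k|\leq C(k+1)f_{k+1}$ and $|h_k|\leq C^2(k+1)(k+2)f_{k+2}$. In
particular $g_k=0$ for $k\geq\nu$ and $h_k=0$ for $k\geq\nu-1$. Moreover
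$(k+1)f_{k+1}\leq\rho f_k$ with $\rho=f_1/f_0$, so $f_k\leq\rho^k/k!$.
These bounds are locally uniform in $\alpha$, and they justify the
termwise differentiations and rearrangements below. Finally,
$\Pr(S_\alpha=k)\leq2^{-k}\Phi(2,\ldots,2)$, so $H(S_\alpha)$ is
continuous on the closed cube.

\section{Proof of Theorem \ref{thmmain}}
By continuity it suffices to show that $(H')^2\leq-H''$ at each interior
point and in each direction. The plan is to write $H'=\sum_jf_jL_j$ and
$-H''\geq\sum_jf_jM_j$, with $L_j\leq\sqrt{M_j}$ for every $j$.
Telescoping corrections were suggested in \cite{HJ} and used for R\'enyi
entropy in \cite{W1}; here one is applied to the first derivative.

Let $s(x)=x/\sinh x$, with $s(0)=1$, and
$\omega(x)=\sqrt{1-s(x)^2}$. We use the elementary bounds
\begin{equation}
\label{elem}
x\coth x\leq1+\frac{x^2}3\leq s(x)^{-2}\leq e^{x^2/3}.
\end{equation}
Define two functions with values in $[0,1]$ by
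$$\begin{array}{lll}
P(z)=s(z), & R(z)=s(z), & z\leq0,\\
P(z)=e^z(1-\frac z2)^2, & R(z)=e^{-z}(1+\frac z2)^2, & 0\leq z\leq2,\\
P(z)=0, & R(z)=2ze^{-z}, & z\geq2.
\end{array}$$
They satisfy
\begin{equation}
\label{PR}
e^{-z}P(z)-e^zR(z)=-2z,\quad z\in\mathbf R.
\end{equation}
For $\ell>0$, abbreviate $\theta=e^{-\ell}$, $s=s(\ell)$,
$\omega=\omega(\ell)$, and put
$$W(\ell)=\frac{\omega(\sqrt{2\ell}-\omega)}{1+\theta s},\qquad
\tau=s-\theta W(\ell).$$
The following inequality is proved at the end of this section.

\begin{lemma}
\label{lemnum}
$P(z)-R(z+\ell)\leq1-\tau$ for all real $z$ and $\ell>0$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thmmain}]
Assume $\nu\geq1$, since otherwise $H=0$. For $0\leq k<\nu$ let
$$y_k=\frac{g_k}{\sqrt{f_kf_{k+1}}},\qquad
z_k=\frac12\log\frac{f_{k+1}}{f_k},$$
and let $y_{-1}=y_\nu=0$. For $0<j<\nu$ let $\ell_j=z_{j-1}-z_j$, which
is positive by Lemma \ref{lemkey}. Write $\theta_j=e^{-\ell_j}$ and
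$s_j=s(\ell_j)$, and set both to zero for $j=0$ and $j=\nu$.

{\it The second derivative.} By (\ref{transport}) and summation by parts,
\begin{align*}
-H''&=\sum_k\frac{(g_{k-1}-g_k)^2}{f_k}-2\sum_{0<j<\nu}\ell_jh_{j-1}.
\end{align*}
The first sum equals
$\sum_jf_j(y_j^2+y_{j-1}^2-2\theta_jy_jy_{j-1})$. Lemma \ref{lemkey}
reads
$$(1-\theta_j^2)h_{j-1}\leq
f_j\theta_j\big(2y_jy_{j-1}-\theta_j(y_j^2+y_{j-1}^2)\big).$$
Since $2\ell\theta=s(1-\theta^2)$, we obtain $-H''\geq\sum_jf_jM_j$,
where
$$M_j=(1+\theta_js_j)(y_j^2+y_{j-1}^2)-2(\theta_j+s_j)y_jy_{j-1}.$$
Note that $M_j\geq0$, because $1+\theta_js_j\geq\theta_j+s_j$.

{\it The first derivative.} We have
$H'=-2\sum_kz_k\sqrt{f_kf_{k+1}}\,y_k$. Split $y_k=y_k^+-y_k^-$ into
positive and negative parts. Apply (\ref{PR}) at $z_k$ to the first part
and at $-z_k$ to the second. This gives $H'=\sum_jf_jL_j$, where
\begin{align*}
L_j={}&P(z_j)y_j^+-R(z_{j-1})y_{j-1}^+\\
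&+P(-z_{j-1})y_{j-1}^--R(-z_j)y_j^-,
\end{align*}
and terms involving $y_{-1}$ or $y_\nu$ are absent.

{\it The comparison.} We claim that $L_j\leq\sqrt{M_j}$. For $j=0$ and
$j=\nu$ this follows from $0\leq P,R\leq1$. Otherwise drop the index $j$
from $\ell,\theta,s,L,M$, and write $y=y_j$, $y'=y_{j-1}$.

Suppose first that $y,y'\geq0$. Using $2\ell\theta=s(1-\theta^2)$,
$$\tau=\frac{\theta+s-\sqrt{\theta s(1-\theta^2)(1-s^2)}}{1+\theta s}
\geq0.$$
This is a root of $(\theta+s-\tau)^2=\theta s(1+\theta s-\tau^2)$, so
the quadratic form $M-(y-\tau y')^2$ has zero discriminant. Its $y^2$
coefficient is $\theta s>0$. Thus $\sqrt M\geq y-\tau y'$ and, by
symmetry, $\sqrt M\geq y'-\tau y$. Averaging with weights
$(p+\tau)/(1+\tau)$ and $(1-p)/(1+\tau)$ gives
$$\sqrt M\geq py-(p-1+\tau)y',\quad0\leq p\leq1.$$
Take $p=P(z_j)$. By Lemma \ref{lemnum}, $R(z_{j-1})\geq p-1+\tau$, so
$L\leq\sqrt M$. The case $y,y'\leq0$ is the same, with $-z_{j-1}$ in
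place of $z_j$. If $y<0<y'$, then $L\leq0$.

There remains $y'<0<y$, where $L=P(z_j)y+P(-z_{j-1})|y'|$. Here
$L\leq s(p)y+s(q)|y'|$ for some $p,q\geq0$ with $p+q=\ell$. Indeed, take
$(p,q)=(0,\ell)$ if $z_j>0$, take $(\ell,0)$ if $z_{j-1}<0$, and take
$(-z_j,z_{j-1})$ otherwise. For $p,q>0$, (\ref{elem}) gives
$$\frac{s(p+q)}{s(p)s(q)}=\frac{p+q}{pq(\coth p+\coth q)}
\geq1-\frac{pq}3,$$
and also $\omega(p)\geq ps(p)/\sqrt3$. Hence
$s(p)s(q)-s(\ell)\leq\omega(p)\omega(q)$, which is trivial if $pq=0$. It
follows that
$$(s(p)y+s(q)|y'|)^2\leq y^2+y'^2+2s(\ell)y|y'|\leq M.$$

The claim is proved, and the Cauchy--Schwarz inequality gives
$H'\leq\sum_jf_j\sqrt{M_j}\leq\sqrt{-H''}$. Replacing $v$ by $-v$ gives
the same bound for $-H'$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lemnum}]
By (\ref{elem}), $\omega^2\leq1-e^{-\ell^2/3}\leq\ell/2$. (For the last
step, consider $\ell\leq3/2$, $3/2\leq\ell\leq2$ and $\ell\geq2$, and
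use $1-e^{-4/3}<3/4$.) So $u(\sqrt{2\ell}-u)$ increases on
$0\leq u\leq\omega$. Since $\omega$ increases and $\theta s$ decreases
in $\ell$, the function $W$ is nonnegative and increasing. In particular
$\tau\leq1$.

On $[0,\infty)$ we have $0\leq-R'\leq0.294$, the maximum being at
$\sqrt2$. The lemma is immediate if $z\geq2$ or $z+\ell\leq0$, since
then $P(z)\leq R(z+\ell)$. If $z<0<z+\ell$, it follows from the case
$z=0$. So let $0\leq z\leq2$. We must show that
$$G:=e^\ell\big(s-1+P(z)-R(z+\ell)\big)\leq W(\ell).$$
We use $e^\ell s=\ell+\ell\coth\ell$ and
$\theta s=\ell\coth\ell-\ell$. We also use
$e^{-z}(1+z/2)\geq1-z/2$, which implies $P(z)\leq1-z^2/4$.

{\it Case 1: $\ell\geq2$.} As $R$ is convex on $[2,\infty)$, we have
$R(z+\ell)\geq R(\ell)-2(\ell-1)e^{-\ell}z$. Maximizing over $z$,
$$G\leq\theta s+4(\ell-1)^2e^{-\ell}\leq0.075+16e^{-3}<0.88.$$
This suffices, because $W(2)>0.90$.

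{\it Case 2: $1\leq\ell\leq2$.} Since $0.294z-z^2/4\leq0.0865$,
$$G\leq\bar G(\ell):=\ell\coth\ell-1-\ell^2/4+0.0865\,e^\ell.$$
The function $\ell\coth\ell$ is convex with slope above $0.58$ at $1$,
and $e^\ell\geq e\ell$. So $\bar G'\geq0.58-0.27\ell>0$ on $[1,2]$.
Direct evaluation gives
$$\begin{array}{c|ccccc}
\ell_0&1&1.15&1.35&1.6&1.9\\
\ell_1&1.15&1.35&1.6&1.9&2\\ \hline
\bar G(\ell_1)\leq&0.349&0.423&0.525&0.663&0.714\\
W(\ell_0)\geq&0.355&0.434&0.543&0.682&0.849
\end{array}$$
and monotonicity gives $\bar G\leq W$ on each $[\ell_0,\ell_1]$.

{\it Case 3: $\ell\leq1$.} We show that $G\leq\ell^{3/2}/3\leq W$.

On $[1/2,3/2]$ we have $-P'(z)=e^zz(2-z)/4>0.3$. On $[3/2,2]$ we have
$P(z)+0.3z<1.04<P(1/2)+0.15$. So $P(z)+0.3z\leq P(1/2)+0.15$ on
$[1/2,2]$. As $-R'<0.3$, we may assume $z\leq1/2$.

Then $z+\ell\leq2$. Expand $(1+z/2+\ell/2)^2$, and use (\ref{elem}) and
$e^\ell(1-P(z))\geq1-P(z)+(\ell+\ell^2/2)z^2/4$, to get
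\begin{align*}
G\leq{}&P(z)-R(z)+\ell\Big(\frac z2-\frac{z^2}4\Big)
+\ell^2\Big(\frac13-\frac{e^{-z}}4-\frac{z^2}8\Big).
\end{align*}
The last bracket is at most $\frac1{12}+\frac z4-\frac{z^2}4+\frac{z^3}{24}<0.152$.
Also
$$R(z)-P(z)=-\sum_{k\ \mathrm{odd}}\frac{(k-1)(k-4)}{2\,k!}z^k
\geq\frac{z^3}6-\frac{z^4}{100}.$$
With $r=\sqrt\ell$, it follows that $r^3/3-G\geq F$, where
$$F=\frac{(r-z)^2(2r+z)}6+\frac{r^2z^2}4-0.152\,r^4-\frac{z^4}{100}.$$
If $z=xr$ with $x\leq1$, then $r\leq1$ and $x^3/6\geq0.18x-0.072$ give
\begin{align*}
F/r^4&\geq\tfrac13-\tfrac x2+\tfrac{x^3}6+0.24x^2-0.152\\
&\geq0.109-0.32x+0.24x^2>0.
\end{align*}
If $r\leq z\leq1/2$, then $2r+z\geq2z^2$ gives
$$F/z^2\geq\tfrac13(z-r)^2+0.098\,r^2-0.01z^2\geq0.039z^2.$$
Hence $G\leq\ell^{3/2}/3$.

Finally, (\ref{elem}) gives $\omega\geq\ell/\sqrt{3+\ell^2}$ and
$1+\theta s\leq2-\ell+\ell^2/3$. So $W\geq\ell^{3/2}/3$ follows from
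$$\sqrt{54+18\ell^2}-3\sqrt\ell-6+3\ell-3\ell^2+\ell^3-\ell^4/3\geq0.$$
On $[0,1]$ we have $\sqrt{54+18\ell^2}\geq7.34+1.13\ell^2$, by concavity
in $\ell^2$. Also $3\sqrt\ell\leq1.2+1.875\ell$ and
$\ell^3-\ell^4/3\geq\frac23\ell^3\geq\frac43\ell^2-\frac23\ell$. The
left side is therefore at least $0.14+0.45\ell-0.54\ell^2>0$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thmlap}}
As in \cite{YJ}, we split off the relative entropy $D(X)$ of $X$ with
respect to the Poisson law of the same mean $\lambda$. Thus
$$\Delta(X):=\EE(\lambda)-H(X)=D(X)+\Lambda(X),$$
where $\Lambda(X)=E\log\Pi_\lambda!-E\log X!$. The theorem says that
$\Delta(S_\alpha)\leq\sum_i\alpha_i\Delta(X_i)$.

Yu's thinning lemma \cite[Lemma 1]{Yu} states that
$D(T_\alpha X)\leq\alpha D(X)$ for any $X$ of finite mean. Data
processing gives $D(X+Y)\leq D(X)+D(Y)$ for independent $X$ and $Y$. It
remains to prove the same two properties for $\Lambda$, and to check
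that (\ref{lap}) is preserved along the way.

Summing the identity
$\log(k+1)=\int_0^1\frac{1-(1-u)^k}{|\log(1-u)|}\,du$ gives the
classical formula
$$\log k!=\int_0^1\frac{ku-1+(1-u)^k}{u\,|\log(1-u)|}\,du.$$
Put $\delta_X(u)=e^{-\lambda u}-E(1-u)^X$, so that (\ref{lap}) reads
$\delta_X\geq0$. By Tonelli's theorem $E\log X!$ is then finite, and
$$\Lambda(X)=\int_0^1\frac{\delta_X(u)}{u\,|\log(1-u)|}\,du.$$
(Chen and Wang \cite{CW} use a Laplace transform comparison in a related
way, to obtain a maximum entropy property.)

If $0\leq a'\leq a\leq1$ and $0\leq b'\leq b\leq1$, then
$0\leq ab-a'b'\leq(a-a')+(b-b')$. Hence
$0\leq\delta_{X+Y}\leq\delta_X+\delta_Y$, and
$\Lambda(X+Y)\leq\Lambda(X)+\Lambda(Y)$. Next,
$\delta_{T_\alpha X}(u)=\delta_X(\alpha u)\geq0$, so for $\alpha>0$,
$$\Lambda(T_\alpha X)=\int_0^\alpha
\frac{\delta_X(u)}{u\,|\log(1-u/\alpha)|}\,du\leq\alpha\Lambda(X).$$
The last step uses $|\log(1-u)|\leq\alpha|\log(1-u/\alpha)|$, which
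holds by convexity. This proves the theorem. \hfill\IEEEQED

\section{Proof of Theorem \ref{thmall}}
We show that the thinned sum is more spread out, in the sense of
majorization, than a sum of scaled continuous variables with the same
entropies as $X$ and $Y$. Rearrangement has been used to bound the
entropy of continuous sums \cite{WM}, of integer sums \cite{MWW,W2}, and
of a single thinned variable \cite{DTG}. The new point is that the
randomness of thinning pays for the whole cost of passing from $\Z$ to
$\mathbf R$.

For $a,b,c\geq0$, let $\psi(a,b,c)$ be the area of
$$\{(x,y):|x|\leq a/2,\ |y|\leq b/2,\ |x+y|\leq c/2\}.$$
It is symmetric in its three arguments. Its derivative in $b$ is
$\min\{a,c,(a+c-b)^+/2\}$, so
\begin{equation}
\label{psi}
\psi(a,b,c)=\frac12\int_{|a-c|}^{a+c}\min(b,t)\,dt.
\end{equation}
In particular $\psi$ is concave in each argument separately.

\begin{lemma}
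\label{lemsets}
Let $\alpha,\beta>0$ and $\alpha+\beta\leq1$. If $A_1,A_2,C\subset\Z_+$
have finite sizes $n,m,c\geq1$, then
$$\alpha\beta\sum_{x\in A_1}\sum_{y\in A_2}
\Pr(T_\alpha x+T_\beta y\in C)\leq\psi(\alpha n,\beta m,c).$$
\end{lemma}
\begin{IEEEproof}
By symmetry assume $\beta\leq\alpha$, so that $\beta\leq1/2$. Put
$a=\alpha n$ and $b=\beta m$. With independent Bernoulli$(\alpha)$
variables $B_i$, form the random set
$$A_1^*=\{B_1+\cdots+B_x:\ x\in A_1,\ B_{x+1}=1\}.$$
The listed sums are distinct. Hence $I=|A_1^*|$ is binomial$(n,\alpha)$,
and $\Pr(k\in A_1^*)=\alpha\sum_{x\in A_1}\Pr(T_\alpha x=k)$. Form
$A_2^*$ independently in the same way, using $\beta$, and let
$J=|A_2^*|$. The left side of the lemma is $EN$, where $N$ counts the
pairs $(x,z)\in A_1^*\times C$ with $z-x\in A_2^*$.

List $A_1^*$ in increasing order and $C$ in decreasing order. The
resulting $I\times c$ grid is a disjoint union of monotone lattice paths
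(nested hooks), one with $k$ points for each $k$ in
$$K_I=\{|I-c|+1,\ |I-c|+3,\ \ldots,\ I+c-1\},$$
where $K_0$ is empty. This is the usual symmetric chain decomposition;
compare \cite{MWW}. Along each path $z-x$ is strictly monotone, so
\begin{equation}
\label{hooks}
N\leq\sum_{k\in K_I}\min(J,k).
\end{equation}

Suppose $m\geq2$. We claim that for every integer $k\geq1$,
\begin{equation}
\label{hinge}
E\min(J,k)\leq\frac12\int_{k-1}^{k+1}\min(b,t)\,dt.
\end{equation}
If $|b-k|\geq1$, the right side is $\min(b,k)$ and the claim is clear.
Otherwise $b=k-1+2p$ with $0<p<1$, and the right side is $b-p^2$. Since
$m\geq2b>2k-2$ and $m\geq2$, we have $m\geq k+1$. Let $J'$ be a sum of
$m$ independent Bernoulli variables, of which $k-1$ have parameter $1$,
two have parameter $p$, and the rest have parameter $0$. Hoeffding's
theorem \cite[Theorem 3]{Ho} says that, among sums of $m$ independent
Bernoulli variables with a given mean, the binomial maximizes the
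expectation of any convex function. So
$E\min(J,k)\leq E\min(J',k)=b-p^2$, which proves (\ref{hinge}). Now
(\ref{psi})--(\ref{hinge}) and Jensen's inequality give
$$EN\leq E\psi(I,b,c)\leq\psi(a,b,c).$$

Suppose $m=1$, so that $b=\beta$. Then (\ref{hooks}) gives
$EN\leq\beta E\min(I,c)$. If $|a-c|\geq\beta$, this is at most
$\beta\min(a,c)=\psi(a,\beta,c)$. If $|a-c|<\beta$, then (\ref{psi})
gives $\psi(a,\beta,c)\geq\beta(a+c-\beta)/2$. On the other hand,
$E\min(I,c)=(a+c-E|I-c|)/2$, and
$$E|I-c|\geq\Pr(I\neq c)\geq\min(\alpha,1-\alpha)\geq\beta.$$
Again $EN\leq\psi(a,b,c)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thmall}]
Write $Z=T_\alpha X+T_\beta Y$, and first let $X$ and $Y$ have finite
support. The pmf $f$ of $X$ is $\int_0^\infty1_{A(r)}\,dr$, where
$A(r)=\{k:f_k>r\}$. Let $\tilde X$ have density
$$\tilde f(x)=\int_0^\infty1\{|x|<|A(r)|/2\}\,dr.$$
This density is equimeasurable with $f$, so $h(\tilde X)=H(X)$. Define
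$\tilde Y$ likewise, independent of $\tilde X$, and let
$\tilde Z=\alpha\tilde X+\beta\tilde Y$. Integrating Lemma \ref{lemsets}
over the level sets of both pmfs gives
$$\Pr(Z\in C)\leq\Pr(|\tilde Z|\leq|C|/2)$$
for every finite $C$.

Let $p$ be the pmf of $Z$ and $q$ the density of $\tilde Z$. For $t>0$,
the choice $C=\{k:p_k>t\}$ shows that
$\sum_k(p_k-t)^+\leq\int(q-t)^+$. Both total masses are one, so
$\sum_k\min(p_k,t)\geq\int\min(q,t)$. Take $t_0\geq\max(1,\sup q)$, and
integrate in $t$ using
$$\int_0^{t_0}\min(x,t)\,\frac{dt}t=x+x\log\frac{t_0}x,
\quad0\leq x\leq t_0.$$
This gives $H(Z)\geq h(\tilde Z)$. Shannon's entropy power inequality
\cite{DCT} states that $e^{2h}$ is superadditive for independent
variables with densities and finite variances. Hence
$$e^{2H(Z)}\geq e^{2h(\alpha\tilde X)}+e^{2h(\beta\tilde Y)}
=\alpha^2e^{2H(X)}+\beta^2e^{2H(Y)}.$$

In general, condition on the event $F_k=\{X\leq k,\,Y\leq k\}$, which
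preserves independence. We have $H(Z)\geq\Pr(F_k)H(Z\,|\,F_k)$, and
(\ref{epi2}) follows from Fatou's lemma as $k\to\infty$. Inequality
(\ref{defect}) follows by concavity of the logarithm, with weights
$\alpha$ and $\beta$.

For sharpness, let $V$ be normal with mean $L^{3/2}$ and variance
$L^2/\alpha$, and let $X=\lfloor|V|\rfloor$. Define $Y$ in the same way
with $\beta$. As $L\to\infty$,
\begin{align*}
H(X)&\geq h(|V|)\geq h(V)-H(\mathrm{sgn}\,V)\\
&=\tfrac12\log(2\pi eL^2/\alpha)-o(1),
\end{align*}
and similarly for $Y$. Since
$\mathrm{Var}(T_\alpha X)=\alpha^2\mathrm{Var}\,X+\alpha(1-\alpha)EX$,
we have $\mathrm{Var}\,Z=(\alpha+\beta+o(1))L^2$. The standard bound
$e^{2H(Z)}\leq2\pi e(\mathrm{Var}\,Z+1/12)$ now shows that (\ref{epi2})
and (\ref{defect}) are asymptotically tight.
\end{IEEEproof}

\section{Towards the optimal exponent and range}
The bounds in Theorems \ref{thmlap} and \ref{thmall} are sharp. Two
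questions remain.

The first concerns the largest $c$ for which $e^{cH(S_\alpha)}$ is
concave for all ULC vectors. The continuous theory suggests $c=2$, but
this is false already for Poisson variables. Indeed,
$$\EE'(\lambda)=E\log\frac{\Pi_\lambda+1}\lambda,\qquad
\EE''(\lambda)=E\log\frac{\Pi_\lambda+2}{\Pi_\lambda+1}-\frac1\lambda.$$
At $\lambda=1/3$ these equal $1.3146\ldots$ and $-2.3939\ldots$, so
$e^{c\EE}$ is strictly convex there when $c\geq1.39$. For such $c$ even
the analogue of (\ref{epi1}) fails. By Theorem \ref{thmmain} the best
exponent lies between $1$ and $1.39$. We have not determined it.

The second concerns the range of Theorem \ref{thmall}. We have proved
(\ref{epi2}) for $\alpha+\beta\leq1$, which is the range of Theorem
\ref{thmYJ}. The example $X=Y=0$ shows that it cannot hold beyond
$\alpha^2+\beta^2\leq1$.

\begin{conjecture}
Inequality (\ref{epi2}) holds for all independent $X$ and $Y$ on $\Z_+$
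whenever $\alpha^2+\beta^2\leq1$.
\end{conjecture}

This would give
$$H(T_{\sqrt\alpha}X+T_{\sqrt{1-\alpha}}Y)\geq
\alpha H(X)+(1-\alpha)H(Y)$$
with no hypothesis on the distributions. A further idea is needed, since
Lemma \ref{lemsets} fails for singletons as soon as $\alpha+\beta>1$.

\end{document}
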